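\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}

\newcommand{\Otild}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\Widest}{\mathsf{Widest}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\anull}{\mathsf{null}}
\newcommand{\para}[1]{\subparagraph*{#1}}
\newtheorem{fact}[theorem]{Fact}

\title{Finding Maximum Matching Frames by Counting Copies}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Pattern matching}
\keywords{2D string, matching frame, longest common prefix}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
A matching frame in a $2$-dimensional string is a rectangle whose opposite sides spell equal strings.
Boneh et al.\ (CPM 2024) showed how to find a matching frame of maximum perimeter in an $n\times m$ string in $\Otild(n^{2.5})$ time for $n\ge m$.
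With a separate algorithm, they obtained a $(1-\eps)$-approximation in $\Otild(nm/\eps^4)$ time.

We give one short proof of both results, which in fact solves the exact problem in $\Otild(nm)$ time.
Apart from longest common prefix queries, the algorithm uses only sorting and binary search.
\end{abstract}

\section{Introduction}\label{sec:intro}

Detecting repetitions is one of the oldest tasks in string algorithms~\cite{Cro81,ML84}.
Its two-dimensional counterparts include periodicity~\cite{AB98}, maximal repetitions~\cite{ALMS18} and quartics~\cite{CGG24}.
This paper concerns a repetition that constrains only the boundary of a rectangle.
It comes from Wang's work on tilings~\cite{Wang61}, where such a rectangle can be repeated to tile the plane periodically.

Let $M$ be an $n\times m$ matrix of symbols (a \emph{$2$d-string}).
A \emph{frame} is a tuple $(u,d,\ell,r)$ consisting of rows $u<d$ and columns $\ell<r$.
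It is \emph{matching} if
\[
M[u][\ell..r]=M[d][\ell..r]\qquad\text{and}\qquad M[u..d][\ell]=M[u..d][r],
\]
and its \emph{perimeter} is $2(d-u+r-\ell)$.
The \emph{maximum matching frame problem} asks for a matching frame of largest perimeter, or for a report that $M$ has none.

The problem was introduced by Boneh, Fried, Golan, Kraus, Micl\u{a}u\c{s} and Shur~\cite{BFGKMS24}.
Their exact algorithm treats short and tall frames by different methods and balances the two costs, handling tall frames with a structure for four-dimensional range queries.
Their approximation algorithm reduces the problem to a decision version, which they solve by counting and listing what they call interesting triplets.
We know of no later simplification or improvement of either algorithm.

\para{Our Results.}
We replace both algorithms with a single deterministic one.\footnote{The notation $\Otild(\cdot)$ hides factors polylogarithmic in $nm$.}

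\begin{theorem}[Maximum Matching Frame]\label{thm:main}
The maximum matching frame problem for an $n\times m$ matrix can be solved in $O(nm\log^6(nm))$ time and $O(nm\log(nm))$ space.
\end{theorem}

An exact solution is also an approximate one, and it decides whether a matching frame exists.
So the three results stated in the introduction of~\cite{BFGKMS24} follow at once.

\begin{corollary}[Boneh et al.~\cite{BFGKMS24}]
Let $a=\min\{n,m\}$ and $b=\max\{n,m\}$.
Within $\Otild(nm)$ space, one can find a maximum matching frame in $\Otild(ab\min\{a,\sqrt b\})$ time, find a $(1-\eps)$-approximate one in $\Otild(nm/\eps^4)$ time, and decide whether a matching frame exists in $\Otild(nm)$ time.
\end{corollary}

The proof needs no threshold between short and tall frames, no four-dimensional structure, no decision version and no interesting triplets.
The only external result it uses is the classical data structure for longest common prefixes (\cref{lem:lcp}).

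\subsection{High-Level Overview}

\para{The Algorithm.}
Consider a matching frame in a matrix with $W$ columns.
Count the rows that repeat its top side and the columns that repeat its left side.
By transposing, we may assume that the first count is at most the second.

The top and bottom rows then lie close together in a suitable lexicographic order of the rows, say $t$ positions apart, where $t$ is smaller than both counts.
The copies of the left side fill more than $t$ consecutive positions in a lexicographic order of the columns, so inspecting every $t$th position finds one of them.
From the two rows and this copy, one query recovers the frame or a wider one.
A pair of rows at distance $t$ thus costs $W/t$ queries, and the sum over $t$ is harmonic.

The suitable order is determined by the column where the top and bottom rows start to agree.
If the frame crosses a known column, a halving argument leaves only logarithmically many choices per row.
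Repeatedly bisecting the rows and the columns supplies the known column.

\para{Related Techniques.}
From~\cite{BFGKMS24} we take the lexicographic orders of rows and columns, the use of a two-dimensional range query to complete a frame, and the idea of searching for frames around a fixed position.
Bisection is used for repetitions by Main and Lorentz~\cite{ML84}.
The halving argument is the smaller-half principle~\cite{Hop71,Cro81}.
Applying it on one side of an anchor, while inspecting lexicographic neighbours on the other side, follows work on repeats with gaps or mismatches~\cite{CIMS06,FGKU15}; see also~\cite{CCIKPRRW18}.
Harmonic sums arising from sampling every $t$th position are familiar from tandem repeats~\cite{LS93}.
The step we believe to be new is to compare the two counts, so that a distance in the order of rows can serve as the sampling step in the order of columns.

\section{Preliminaries}\label{sec:prelim}

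We write $[x..y]=\{x,\dots,y\}$ and $[k]=[1..k]$, and we assume $n,m\ge2$.
The alphabet is linearly ordered, and two symbols can be compared in constant time.
A frame $(u',d',\ell',r')$ \emph{covers} a frame $(u,d,\ell,r)$ if $[u..d]\subseteq[u'..d']$ and $[\ell..r]\subseteq[\ell'..r']$.
In that case its perimeter is at least as large.

\begin{lemma}[\cite{Weiner73,HT84}]\label{lem:lcp}
A string of length $N$ can be preprocessed in $O(N\log N)$ time and space so that the length of the longest common prefix of any two of its suffixes (an $\LCP$ query) is returned in $O(1)$ time.
\end{lemma}

The \emph{canonical intervals} of $[k]$ are obtained by repeated bisection.
The interval $[k]$ is canonical, and a canonical interval $[x..y]$ with $x<y$ splits at its \emph{midpoint} $z=\lfloor(x+y)/2\rfloor$ into the canonical intervals $[x..z]$ and $[z+1..y]$.
They form a binary tree of depth $\lceil\log_2k\rceil$, so their total length is $O(k\log k)$.
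As in any segment tree, a subinterval of $[k]$ can be partitioned into $O(\log k)$ canonical intervals in $O(\log k)$ time.

\section{Data Structures}\label{sec:ds}

Let $B$ be an $H\times W$ matrix with $H,W\ge2$.
Rows $v,v'$ \emph{agree on} $[\ell..r]$ if $B[v][\ell..r]=B[v'][\ell..r]$, and agreement of columns is defined in the same way.
We use the following sets and arrays.
\begin{itemize}
\item $R(v,\ell,r)$ is the set of all rows of $B$ that agree with row $v$ on $[\ell..r]$.
\item $C(c,u,d)$ is the set of all columns of $B$ that agree with column $c$ on $[u..d]$.
\item For each column $p$, the array $\Row_p[1..H]$ lists the rows $v$ in lexicographic order of the strings $B[v][p..W]$.
\item For each row $u$, the array $\Col_u[1..W]$ lists the columns $c$ in lexicographic order of the strings $B[u..H][c]$.
\end{itemize}
Ties are broken arbitrarily.
Strings with a given prefix are adjacent in lexicographic order, which gives the following.

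\begin{fact}\label{fact:range}
The set $R(v,p,r)$ occupies consecutive positions of $\Row_p$, and the set $C(c,u,d)$ occupies consecutive positions of $\Col_u$.
\end{fact}

All frames will be produced by one type of query.
\begin{itemize}
\item $\Widest(u,d,p,c)$, for rows $u<d$ and arbitrary columns $p,c$.
Let $[p..q]$ be the longest interval starting at $p$ on which rows $u$ and $d$ agree (it may be empty), and let $X=C(c,u,d)\cap[p..q]$.
Return the frame $(u,d,\min X,\max X)$ if $|X|\ge2$, and $\anull$ otherwise.
\end{itemize}
A returned frame is matching: its rows agree on $[p..q]$, and both of its columns agree with $c$ on $[u..d]$.

\begin{lemma}\label{lem:ds}
In $O(HW\log(HW))$ time and space one can build all arrays $\Row_p$ and $\Col_u$, their inverse permutations, and a structure that returns $|R(v,p,r)|$ or $\Widest(u,d,p,c)$ in $O(\log^2(HW))$ time.
\end{lemma}

\begin{proof}
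Apply \cref{lem:lcp} to the concatenation of the rows and to the concatenation of the columns.
Truncating the answers at the border of $B$ tells us in $O(1)$ time how far two rows, or two columns, agree from a given position.
This gives constant-time lexicographic comparisons, so the arrays can be sorted and inverted within the stated bound.
By \cref{fact:range}, a binary search on each side of $v$ finds the range of $\Row_p$ occupied by $R(v,p,r)$, and hence its size.
The range of $\Col_u$ occupied by $C(c,u,d)$ is found in the same way.

For each row $u$ and each canonical interval $K$ of $[W]$, store the entries of $\Col_u[K]$ in increasing order.
These are the intermediate lists of a merge sort of $\Col_u$ (a range tree~\cite{Ben79}), and they take $O(W\log W)$ time and space per row.
To answer $\Widest(u,d,p,c)$, obtain $q$ by an $\LCP$ query and partition the range occupied by $C(c,u,d)$ into $O(\log W)$ canonical intervals.
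Binary searches in their lists for the smallest and largest entries within $[p..q]$ give $\min X$ and $\max X$, or show that $X$ is empty.
\end{proof}

\section{Maximum Matching Frame}\label{sec:main}

This section proves \cref{thm:main}.
We first handle the frames that cross a given column, and then apply the result to a family of submatrices of $M$.

\subsection{Algorithm for Frames Crossing a Column}

Fix an $H\times W$ matrix $B$ and a column $j$.
For a matching frame $F=(u,d,\ell,r)$ of $B$, let
\[
\rho(F)=|R(u,\ell,r)|\qquad\text{and}\qquad\gamma(F)=|C(\ell,u,d)|.
\]
These count the copies of the top side and of the left side in all of $B$, including copies outside $F$.
Our goal is the following lemma.

\begin{lemma}\label{lem:cross}
In $O(HW\log^4(HW))$ time and $O(HW\log(HW))$ working space one can output $O(HW\log^2(HW))$ matching frames of $B$ such that every matching frame $F=(u,d,\ell,r)$ with $\ell\le j<r$ and $\rho(F)\le\gamma(F)$ is covered by one of them.
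\end{lemma}

Call a cell $(v,p)$ with $p\le j$ \emph{critical} if $p=1$ or $|R(v,p-1,j)|\le\frac12|R(v,p,j)|$.
That is, extending $B[v][p..j]$ one step to the left is impossible or loses at least half of its copies.

\begin{lemma}\label{lem:critical}
Every row has at most $1+\log_2H$ critical cells.
Moreover, suppose that rows $u$ and $d$ agree on $[p..j]$, where $p\le j$, and that $p=1$ or $B[u][p-1]\ne B[d][p-1]$.
Then $(u,p)$ or $(d,p)$ is critical.
\end{lemma}

\begin{proof}
As $p$ goes from $1$ to $j$, the number $|R(v,p,j)|$ never decreases and stays in $[1..H]$, so it doubles at most $\log_2H$ times.
The second claim is trivial for $p=1$.
For $p>1$, the sets $R(u,p-1,j)$ and $R(d,p-1,j)$ are disjoint subsets of $R(u,p,j)=R(d,p,j)$, so one of them has at most half its size.
\end{proof}

\begin{proof}[Proof of \cref{lem:cross}]
The algorithm builds the structure of \cref{lem:ds} and uses it to test which cells are critical.
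Then, for every critical cell $(v,p)$, every $t\in[W]$, and each of the at most two rows $v'$ lying exactly $t$ positions away from $v$ in $\Row_p$, it does the following.
\begin{enumerate}
\item Set $u=\min\{v,v'\}$ and $d=\max\{v,v'\}$.
\item For $c=\Col_u[t],\ \Col_u[2t],\ \dots,\ \Col_u[\lfloor W/t\rfloor t]$, output $\Widest(u,d,p,c)$ unless it is $\anull$.
\end{enumerate}

\para{Correctness.}
Every output of $\Widest$ is a matching frame.
Now let $F=(u,d,\ell,r)$ be a matching frame with $\ell\le j<r$ and $\rho(F)\le\gamma(F)$.
Let $p$ be the smallest column such that rows $u$ and $d$ agree on $[p..r]$.
Then $p\le\ell\le j$, and by \cref{lem:critical} one of the cells $(u,p)$ and $(d,p)$ is critical.

Let $t\ge1$ be the distance between $u$ and $d$ in $\Row_p$.
Both rows belong to $R(u,p,r)$, which occupies consecutive positions of $\Row_p$ by \cref{fact:range} and is a subset of $R(u,\ell,r)$.
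Hence
\[
t<\rho(F)\le\gamma(F)\le W.
\]
So the algorithm performs step~2 with these values of $u$, $d$, $p$ and $t$.

By \cref{fact:range} again, $C(\ell,u,d)$ occupies $\gamma(F)>t$ consecutive positions of $\Col_u$.
One of these positions is a multiple of $t$, so the algorithm calls $\Widest(u,d,p,c)$ for some $c\in C(\ell,u,d)$.
In this call $[p..q]\supseteq[\ell..r]$, and $C(c,u,d)=C(\ell,u,d)$ contains both $\ell$ and $r$.
Thus $\ell,r\in X$, and the returned frame covers $F$.

\para{Complexity.}
Finding the critical cells takes $O(HW)$ queries.
There are $O(H\log H)$ critical cells by \cref{lem:critical}, and each causes at most $\sum_{t=1}^{W}2W/t=O(W\log W)$ calls to $\Widest$.
Every query takes $O(\log^2(HW))$ time, and the space is dominated by \cref{lem:ds}.
\end{proof}

\subsection{Combining the Submatrices}

\begin{proof}[Proof of \cref{thm:main}]
The algorithm goes over all pairs of canonical intervals $I$ of $[n]$ and $J$ of $[m]$ with $|I|,|J|\ge2$.
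Let $B$ be the submatrix of $M$ with rows $I$ and columns $J$.
The algorithm applies \cref{lem:cross} twice: to $B$ with the column given by the midpoint of $J$, and to $B^\top$ with the column given by the midpoint of $I$.
It translates the outputs to the coordinates of $M$ and keeps one of largest perimeter.
If there are no outputs, it reports that $M$ has no matching frame.

\para{Correctness.}
All outputs are matching frames of $M$, so it suffices to show that every matching frame $F=(u,d,\ell,r)$ of $M$ is covered by an output.
Let $I$ and $J$ be the shortest canonical intervals containing $[u..d]$ and $[\ell..r]$, and let $i$ and $j$ be their midpoints.
Since neither half of $I$ contains $[u..d]$, we have $u\le i<d$, and likewise $\ell\le j<r$.

Regard $F$ as a frame of the corresponding submatrix $B$, and evaluate $\rho(F)$ and $\gamma(F)$ in $B$.
If $\rho(F)\le\gamma(F)$, the run on $B$ covers $F$.
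Otherwise the run on $B^\top$ does, because transposition exchanges $\rho$ and $\gamma$.

\para{Complexity.}
The submatrices have total size $\big(\sum_I|I|\big)\big(\sum_J|J|\big)=O(nm\log n\log m)$, so the running time is $O(nm\log^6(nm))$.
They are processed one at a time, in $O(nm\log(nm))$ space.
\end{proof}

\begin{remark}
The outputs cover all matching frames, so they include every matching frame that is maximal under covering.
Hence there are only $O(nm\log^4(nm))$ such frames, and the same algorithm finds a matching frame of maximum area.
For minimum perimeter or area, let $\Widest$ return instead the frame whose columns are $\max(X\cap[1..j])$ and $\min(X\cap[j+1..W])$, when both exist.
The call identified in the proof of \cref{lem:cross} then returns a matching frame covered by $F$.
Thus all variants mentioned in~\cite{BFGKMS24} are solved exactly in $\Otild(nm)$ time.
\end{remark}

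\end{document}
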